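\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\newtheorem{lemma}{\underline{Lemma}}[section]
\newtheorem{proposition}{\underline{Proposition}}[section]
\newtheorem{corollary}{\underline{Corollary}}[section]
\newtheorem{remark}{\underline{Remark}}[section]
\newtheorem{fact}{Fact}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{Rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\bE}{\mat{E}}\newcommand{\bF}{\mat{F}}\newcommand{\bG}{\mat{G}}
\newcommand{\bH}{\mat{H}}\newcommand{\bI}{\mat{I}}\newcommand{\bQ}{\mat{Q}}
\newcommand{\bR}{\mat{R}}\newcommand{\bS}{\mat{S}}\newcommand{\bU}{\mat{U}}
\newcommand{\bV}{\mat{V}}\newcommand{\bW}{\mat{W}}\newcommand{\bX}{\mat{X}}
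\newcommand{\ba}{\bm{a}}\newcommand{\bg}{\bm{g}}\newcommand{\bh}{\bm{h}}
\newcommand{\bu}{\bm{u}}\newcommand{\bv}{\bm{v}}\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}\newcommand{\bz}{\bm{z}}\newcommand{\ff}{\bm{f}}
\newcommand{\Ps}{P_{\rm sdr}}

\title{The Tightness Threshold and Worst-Case Gap of Semidefinite Relaxation for MISO SWIPT Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a multiple-input single-output (MISO) downlink for simultaneous wireless information and power transfer (SWIPT), with $K$ power splitting users and $L$ further energy receivers. Transmit power is minimized over one beam and one splitting ratio per user, subject to individual signal-to-interference-plus-noise ratio (SINR) and harvested power targets. For $L=0$, Shi, Liu, Xu and Zhang proved that the semidefinite relaxation (SDR) is tight. We determine its worst-case behavior for all $K$ and $L$. First, the SDR is tight on all instances whose user channels have rank $m$ if and only if $L<(K+1)^2-m^2$. It follows that the SDR is tight in any three equally loaded cells, but can fail in a four-user interference channel, which answers a question of Timotheou \emph{et al.} Next, for every $L>2K$, the largest ratio of the optimal power to the SDR value is $1+\Theta(\ee^{x}\min\{1,\sqrt{x}\})$, where $x=\frac1K\ln\frac{L}{2K}$ and the implied constants are absolute. Finally, we find the exact limit of this ratio when $L$ grows exponentially with $K$.
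\end{abstract}

\section{Introduction}

In simultaneous wireless information and power transfer (SWIPT), one radio signal delivers both data and energy. A mobile station (MS) can obtain both by power splitting (PS), which sends part of its received power to a decoder and the rest to a harvester \cite{ZhangHo}. Choosing the beams of a multi-antenna base station (BS) together with the PS ratios is a non-convex problem. Nevertheless, Shi, Liu, Xu and Zhang \cite[Proposition 4.1]{Shi} showed that semidefinite relaxation (SDR) finds the minimum transmit power under signal-to-interference-plus-noise ratio (SINR) and harvested power targets. In their model, every harvester is an MS with its own beam from that BS. The situation changes when the BS also powers sensors, or the MSs of other cells.

Several extensions are known. Tightness was proved in \cite{Xu} for maximizing a weighted sum of harvested powers under independently distributed channels, and in \cite{SAR} for PS receivers under exposure limits. For the interference channel with PS receivers, \cite{Tim} proved tightness with two or three users and left the general case open. The strongest general result we know of is due to Attiah and Yu \cite{AY}, in the setting of integrated sensing and communications. It states that $\lfloor\sqrt{K^2+d}\rfloor$ beams suffice for $K$ SINR targets and a metric depending on $d$ quadratic terms, so that $K$ beams suffice when $d\le 2K$. With $K$ PS users and $L$ further energy receivers (ERs), counting each harvested power as one term gives tightness for $L\le K$. With arbitrarily many constraints, the SDR value can still be attained by transmitting additional signals \cite{REEL}. These results do not bound the power lost by using only $K$ beams once tightness fails.

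Bounds of that kind are available when there is no multiuser interference. For one complex multicast beam and $L$ receivers, the worst-case ratio to the SDR value is $\Theta(L)$ \cite{LSTZ}, and rank-two transmission reduces it to $O(\sqrt L)$ \cite{WMS}. Gaussian reduction to a general rank was analyzed in \cite{SYZ}. Recently, \cite{Jain} used discrepancy methods for rank reduction to obtain the sharp Johnson--Lindenstrauss bound. These methods preserve quadratic forms only approximately. This is not enough here, because an interference-limited SINR constraint that is violated by rounding need not be restored by any increase in power.

This paper studies the problem of \cite{Shi} with any number $L$ of additional ERs and no assumption on the channels. First, we prove that the SDR is tight on all instances whose MS channels have rank $m$ if and only if $L<(K+1)^2-m^2$. The sufficiency part refines the count of \cite{AY}: the harvesting constraints of the MSs cost nothing, and $m$ replaces $K$. The converse shows that this count cannot be improved, and it gives a negative answer to the question of \cite{Tim}. Next, we prove our main result, which determines the worst-case ratio $\Gamma(K,L)$ of the optimal power to the SDR value:
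\begin{equation}\label{eq:summary}
\Gamma(K,L)-1=
\begin{cases}
0, & L\le 2K,\\
\Theta\big(\sqrt{L-2K}/K\big), & 2K<L\le 4K,\\
\Theta\big(\sqrt{\ln(L/K)/K}\big), & 4K\le L\le 2K\ee^K,\\
\Theta\big(L^{1/K}\big), & L\ge 2K\ee^K.
\end{cases}
\end{equation}
All implied constants are absolute. The case $L=0$ is the tightness theorem of \cite{Shi}, and $K=1$ shows the linear growth found for multicast in \cite{LSTZ}. To our knowledge, neither the upper nor the lower bounds for $L>2K$ were known for general $K$. Finally, we compute the limit of $\Gamma(K,L)$ when $L$ is exponential in $K$.

Section II states the model and its relaxation. Section III locates the tightness threshold. Section IV constructs suboptimal solutions beyond the threshold, and Section V shows that their guarantees relative to the SDR value have the best possible order. Section VI concludes, and the appendices contain the proofs.

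\emph{Notations}: Vectors and matrices are written in bold lower and upper case. We use $(\cdot)^H$ for the conjugate transpose, $\succeq$ for the semidefinite order, and $\|\cdot\|$, $\|\cdot\|_F$ for the Euclidean and Frobenius norms. The $i$th coordinate vector is $\bm\iota_i$, the imaginary unit is $\jmath$, and $(u)_+=\max\{u,0\}$. We identify $\C^K$ with $\R^{2K}$ through $\langle\ba,\bz\rangle=\re(\ba^H\bz)$. Real and circularly symmetric complex Gaussian laws are denoted by $\mathcal N$ and $\mathcal{CN}$. The symbols $c,C,c_1,C_1,\ldots$ are positive absolute constants.

\section{System Model and Problem Formulation}

A BS with $N$ antennas serves $K\ge1$ single-antenna MSs, whose channels are the columns of $\bH=[\bh_1\ \cdots\ \bh_K]$. It sends independent unit-power symbols along the beams $\bV=[\bv_1\ \cdots\ \bv_K]$, so the transmit covariance is $\bR=\bV\bV^H$. The desired and total signal powers at MS $k$ are
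\[
p_k=|\bh_k^H\bv_k|^2,\qquad r_k=\bh_k^H\bR\bh_k .
\]
As in \cite{Shi}, this MS has PS ratio $\rho_k$, antenna noise power $\sigma_k^2\ge0$, decoder noise power $\delta_k^2>0$ and conversion efficiency $\zeta_k\in(0,1]$. Its SINR target $\gamma_k>0$ and harvesting target $e_k>0$ give the \emph{MS constraints}
\begin{equation}\label{eq:MS}
p_k\ge\gamma_k\Big(r_k-p_k+\sigma_k^2+\frac{\delta_k^2}{\rho_k}\Big),\quad
\zeta_k(1-\rho_k)(r_k+\sigma_k^2)\ge e_k,\quad 0<\rho_k<1,\quad\forall k.
\end{equation}
There are also $L\ge0$ ERs, with constraints
\begin{equation}\label{eq:ER}
\Tr(\bQ_l\bR)\ge b_l,\qquad l=1,\ldots,L,
\end{equation}
where $\bQ_l\succeq\mat0$ and $b_l>0$. An ER may have several antennas. A single-antenna ER with channel $\bg_l$ has $\bQ_l=\bg_l\bg_l^H$. The design problem is
\begin{equation}\label{eq:P}
P^\star=\min_{\bV,\{\rho_k\}}\ \|\bV\|_F^2\qquad{\rm s.t.}\ \eqref{eq:MS},\ \eqref{eq:ER}.
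\end{equation}
Its SDR replaces $\bv_k\bv_k^H$ by $\bX_k\succeq\mat0$, so that $\bR=\sum_k\bX_k$ and $p_k=\bh_k^H\bX_k\bh_k$. This gives the convex problem
\begin{equation}\label{eq:SDR}
\Ps=\min_{\{\bX_k\succeq\mat0,\ \rho_k\}}\ \Tr(\bR)\qquad{\rm s.t.}\ \eqref{eq:MS},\ \eqref{eq:ER}.
\end{equation}
We consider only instances for which \eqref{eq:SDR} is feasible. Sections III and IV show that \eqref{eq:P} is then feasible too. The SDR is \emph{tight} if $P^\star=\Ps$. Define
\[
\Gamma(K,L)=\sup P^\star/\Ps ,
\]
where the supremum is over all $N$ and all instances with $K$ MSs and $L$ ERs. Since an ER can be repeated, an instance with $1\le L'\le L$ ERs may be regarded as one with $L$ ERs.

Two elementary properties will be used repeatedly. Multiplying all beams by a common factor of at least one preserves \eqref{eq:MS}. Also, a bound on the power keeps every feasible $\rho_k$ away from $0$ and $1$. Hence the feasible points with power at most a given value form a compact set, and the minima above are attained whenever the problems are feasible.

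\begin{remark}\label{rem:energy}
The value $\Ps$ is the minimum power when the BS may add any number of dedicated energy beams, which the MSs treat as interference. Indeed, the covariance of such beams can be added to $\bX_1$. Conversely, the well-known choice $\bv_k=\bX_k\bh_k/\sqrt{p_k}$ (see, e.g., \cite{Liu}) preserves $p_k$ and satisfies $\bv_k\bv_k^H\preceq\bX_k$ by the Cauchy--Schwarz inequality. The rest of $\bR$ can then be sent as energy beams. Thus $\Gamma(K,L)$ is also the largest factor that dedicated energy beams can save.
\end{remark}

\section{When Is the SDR Tight?}

We begin by showing that the MS constraints depend on the covariance only through $\bH^H\bR\bH$.

\begin{lemma}\label{lem:gram}
Let $\{\bX_k,\rho_k\}$ satisfy \eqref{eq:MS}, and let $\bR=\sum_k\bX_k$. Suppose $\bR'\succeq\mat0$ has rank at most $K$ and $\bH^H\bR'\bH=\bH^H\bR\bH$. Then $\bR'=\bV\bV^H$ for some $\bV\in\C^{N\times K}$ that satisfies \eqref{eq:MS} with the same PS ratios.
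\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:gram}.
\end{IEEEproof}

The next lemma is the classical rank reduction of \cite{Pataki,HP}, applied to the total covariance.

\begin{lemma}\label{lem:rank}
Let $m=\rank(\bH)$. For every $\bR\succeq\mat0$ there is an $\bR'\succeq\mat0$ with $\rank(\bR')^2\le m^2+L$ such that
\[
\bH^H\bR'\bH=\bH^H\bR\bH,\qquad \Tr(\bQ_l\bR')=\Tr(\bQ_l\bR)\ \ \forall l,\qquad \Tr(\bR')\le\Tr(\bR).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:gram}.
\end{IEEEproof}

Together the lemmas give a sufficient condition for tightness, which turns out to be necessary as well.

\begin{proposition}\label{prop:threshold}
Let $1\le m\le K$. The SDR is tight on every instance with $K$ MSs, $L$ ERs and $\rank(\bH)=m$ if and only if
\begin{equation}\label{eq:threshold}
L<(K+1)^2-m^2 .
\end{equation}
If \eqref{eq:threshold} fails, there is a non-tight instance with $N=K+1$ and single-antenna ERs. In particular, $\Gamma(K,L)=1$ if and only if $L\le2K$.
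\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:threshold}.
\end{IEEEproof}

\begin{remark}
Tightness means that \emph{some} optimal solution of \eqref{eq:SDR} has all $\bX_k$ of rank one. For $L=0$, \cite{Shi} shows that every optimal solution does. That form cannot extend to $L=1$. If $K=1$, $N=2$, $\bh_1=\bm\iota_1$ and $\bg_1=\bm\iota_2$, then only the diagonal of $\bX_1$ matters, and there is a diagonal optimum of rank two.
\end{remark}

Now consider a network with several BSs and no ERs. BS $i$ serves $K_i\ge1$ MSs, whose channels from it have rank $m_i$, and it has a non-zero channel to $L_i$ other MSs. Every MS must satisfy \eqref{eq:MS}, where $r_k$ is now the power received from all BSs. The objective is the sum of the transmit powers, and the SDR is defined as before.

\begin{corollary}\label{cor:network}\
\begin{itemize}
\item[1)] The network SDR is tight if $L_i<(K_i+1)^2-m_i^2$ for all $i$. This holds for any three cells with equal numbers of MSs, whatever the channels.
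\item[2)] For the interference channel ($K_i=1$ for all $i$) with four or more users and at least two antennas per BS, there are targets and noise powers for which the SDR is not tight on a non-empty open set of channels.
\end{itemize}
\end{corollary}
\begin{IEEEproof}
See Appendix \ref{app:network}.
\end{IEEEproof}

Part 1) contains \cite[Theorem 1]{Tim}. Part 2) shows that this theorem does not extend to four users, even as an almost sure statement under Rayleigh fading.

\section{Suboptimal Solutions Beyond the Threshold}

From now on $L>2K$, and we write
\begin{equation}\label{eq:x}
x=\frac1K\ln\frac{L}{2K},\qquad t=\big\lfloor\sqrt{K^2+L}\big\rfloor-K .
\end{equation}
Then $1\le t\le L/(2K)$, and $t=1$ when $L<4K$.

Apply Lemma \ref{lem:rank} to an optimal covariance of \eqref{eq:SDR}, and call the result $\bR$. It has a factorization $\bR=\bW\bW^H$ with $K+t$ columns. The null space of $\bH^H\bW$ has dimension at least $t$. After multiplying $\bW$ on the right by a unitary matrix, we therefore have
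\begin{equation}\label{eq:split}
\bR=\bW_0\bW_0^H+\bU\bU^H,\qquad \bW_0\in\C^{N\times K},\quad\bU\in\C^{N\times t},\quad\bH^H\bU=\mat0 .
\end{equation}
The $t$ surplus beams in $\bU$ are invisible to the MSs. We fold them into the other $K$ beams through a matrix $\bG\in\C^{t\times K}$. With $\bQ_0=\bI_N$, put
\[
\bR(\bG)=(\bW_0+\bU\bG)(\bW_0+\bU\bG)^H,\qquad
q_l(\bG)=\frac{\Tr(\bQ_l\bR(\bG))}{\Tr(\bQ_l\bR)},\quad l=0,\ldots,L.
\]
For \emph{every} $\bG$, the matrix $\bR(\bG)$ has rank at most $K$ and satisfies $\bH^H\bR(\bG)\bH=\bH^H\bR\bH$. By Lemma \ref{lem:gram}, it is the covariance of $K$ beams that satisfy \eqref{eq:MS}. Multiplying these beams by $\alpha^{-1/2}$, where $0<\alpha\le1$, shows that
\begin{equation}\label{eq:round}
q_0(\bG)\le\beta\ \text{ and }\ \min_{l\ge1}q_l(\bG)\ge\alpha
\quad\Longrightarrow\quad P^\star\le\frac\beta\alpha\,\Ps .
\end{equation}
We give two choices of $\bG$.

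\subsection{Orthonormal Folding}

If $\bG\bG^H=\bI_t$, the errors $q_l(\bG)-1$ are linear in $\bG$. They can then be controlled by a covering bound of Tikhomirov \cite{Tikh} near the threshold, and by a multiplicative weights walk modeled on \cite{LRR} further from it.

\begin{lemma}\label{lem:orth}
If $2K<L\le K^2/2$, there is a $\bG$ with orthonormal rows such that $q_0(\bG)\le1+C_1\sqrt x$ and $q_l(\bG)\ge1-C_1\sqrt x$ for all $l\ge1$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:orth}.
\end{IEEEproof}

\subsection{Gaussian Folding}

For larger $L$ we use a non-central version of the Gaussian rounding in \cite{LSTZ,SYZ}. For $y>0$, let $\tau(y)$ be the unique $\tau\in(0,1)$ with $\tau-1-\ln\tau=y$.

\begin{lemma}\label{lem:gauss}
Let $y=\frac1K\ln(2(K+1)L)$, and let $\bG$ have independent $\mathcal{CN}(0,1/K)$ entries. With probability at least $1/(2K+2)$, we have $q_0(\bG)\le1+1/K$ and $q_l(\bG)\ge\tau(y)$ for all $l\ge1$. Consequently,
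\begin{equation}\label{eq:gauss}
\Gamma(K,L)\le\frac{1+1/K}{\tau(y)}<\infty .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:gauss}.
\end{IEEEproof}

Both choices are needed. At $L=2K+1$, for example, \eqref{eq:gauss} bounds $\Gamma-1$ by $O(\sqrt{\ln K/K})$ as $K\to\infty$, whereas Lemma \ref{lem:orth} gives the correct order $1/K$. Table \ref{tab:alg} lists the steps of the construction.

\begin{table}[h]
\centering
\caption{Construction of a feasible solution of problem \eqref{eq:P}}\label{tab:alg}
\begin{tabular}{|p{4.8in}|}
\hline
1. Solve \eqref{eq:SDR}, keep its PS ratios, and reduce its covariance to $\bR$ by Lemma \ref{lem:rank}.\\
2. If $\rank(\bR)\le K$, factor $\bR$ by Lemma \ref{lem:gram} and stop. The beams are optimal.\\
3. Otherwise form \eqref{eq:split}. Choose $\bG$ by Lemma \ref{lem:orth} if $L\le K^2/2$ and $C_1\sqrt x\le1/2$, and by Lemma \ref{lem:gauss} if not.\\
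4. Factor $\bR(\bG)$ by Lemma \ref{lem:gram}, and multiply the beams by $\alpha^{-1/2}$, where $\alpha=\min\{1,q_1(\bG),\ldots,q_L(\bG)\}$.\\
\hline
\end{tabular}
\end{table}

\section{Worst-Case Gap}

\subsection{Matching Lower Bounds}

To defeat every choice of $K$ beams, the ER channels must point in many directions. They must also be spread over the coordinates, or the BS could satisfy a weakly served ER cheaply by strengthening a single beam. The following lemma provides both properties.

\begin{lemma}\label{lem:code}
Let $L>2K$ and $\kappa=c_1\sqrt{Kx}$. There is a set $\mathcal A\subset\C^K$ of at most $L$ points with the following property. Every $\bw$ with $\|\bw\|\le\kappa$ is the mean of a random vector $\ba\in\mathcal A$ that satisfies $\E|a_k-w_k|^2\le1$ for all $k$.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:code}.
\end{IEEEproof}

This set gives the first bound below, and a lattice construction gives the second.

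\begin{lemma}\label{lem:lower}
For $L>2K$,
\[
\Gamma(K,L)\ge1+\tfrac12\min\{3,c_1\sqrt x\}\qquad\text{and}\qquad\Gamma(K,L)\ge L^{1/K}/840 .
\]
Both bounds remain true when the supremum defining $\Gamma$ is restricted to $N=K+1$, orthonormal MS channels and single-antenna ERs.
\end{lemma}
\begin{IEEEproof}
See Appendix \ref{app:lower}.
\end{IEEEproof}

We can now state the main result.

\begin{proposition}\label{prop:main}
There are absolute constants $c,C>0$ such that, for all $K\ge1$ and $L>2K$,
\begin{equation}\label{eq:main}
c\,\ee^x\min\{1,\sqrt x\}\ \le\ \Gamma(K,L)-1\ \le\ C\,\ee^x\min\{1,\sqrt x\},\qquad x=\frac1K\ln\frac L{2K}.
\end{equation}
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:main}.
\end{IEEEproof}

Propositions \ref{prop:threshold} and \ref{prop:main} give \eqref{eq:summary}, since $u/2\le\ln(1+u)\le u$ on $[0,1]$ and $1\le(2K)^{1/K}\le2$.

\begin{remark}
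For $0<\epsilon\le1$, \eqref{eq:main} shows that $\Gamma(K,L)\le1+\epsilon$ holds if $L\le2K\exp(c_2\epsilon^2K)$, and only if $L\le2K\exp(C_2\epsilon^2K)$. By Remark \ref{rem:energy}, the information beams alone can thus power $2K$ ERs with no loss, and exponentially many ERs with any fixed relative loss.
\end{remark}

\subsection{Asymptotic Ratio}

With exponentially many ERs, the guarantee of Gaussian folding is asymptotically exact.

\begin{proposition}\label{prop:limit}
If $K\to\infty$ and $(\ln L)/K\to x_0\in(0,\infty)$, then $\Gamma(K,L)\to1/\tau(x_0)$.
\end{proposition}
\begin{IEEEproof}
See Appendix \ref{app:limit}.
\end{IEEEproof}

\section{Conclusion}

For joint beamforming and power splitting with $K$ users, the SDR is always tight with up to $2K$ additional energy receivers, and one more receiver can break tightness. Beyond this threshold, we determined the worst-case relative gap up to absolute constants, and exactly in the exponential limit. The constants in \eqref{eq:main} have not been optimized. Our lower bound for moderate $L$ lets the SINR targets grow, and the worst-case gap for a fixed target remains to be determined.

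\appendices

\section{Proofs of Lemmas \ref{lem:gram} and \ref{lem:rank}}\label{app:gram}

\emph{Lemma \ref{lem:gram}.} Let $\bS=\bH^H\bR\bH$, and consider the compact convex set
\[
\mathcal F=\{\bF\in\C^{K\times K}:\bF\bF^H\preceq\bS\}.
\]
By \eqref{eq:MS}, each $p_k$ is positive. The matrix $\bV_0$ with columns $\bX_k\bh_k/\sqrt{p_k}$ satisfies $\bV_0\bV_0^H\preceq\bR$. Hence $\bH^H\bV_0$ belongs to $\mathcal F$, and its diagonal entries are $\sqrt{p_k}$. We seek an $\bF$ with $\re F_{kk}\ge\sqrt{p_k}$ and $\bF\bF^H=\bS$.

For $\beta>0$, let $\bF$ minimize $\sum_k\exp(\beta(\sqrt{p_k}-\re F_{kk}))$ over $\mathcal F$. The minimum is at most $K$, so
\begin{equation}\label{eq:soft}
\re F_{kk}\ge\sqrt{p_k}-(\ln K)/\beta,\qquad\forall k.
\end{equation}
By first-order optimality, $\bF$ also maximizes $\bF'\mapsto\re\Tr(\bm\Lambda\bF')$ over $\mathcal F$, for a positive definite diagonal matrix $\bm\Lambda$. Put
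\[
\mat M=(\bm\Lambda\bS\bm\Lambda)^{1/2},\qquad\mat T=(\bm\Lambda\bF\bF^H\bm\Lambda)^{1/2}.
\]
The square root is operator monotone, so $\mat T\preceq\mat M$. Also $\bm\Lambda^{-1}\mat M\in\mathcal F$. (This comparison point corresponds to the weighted square-root measurement of quantum detection \cite{Bel}.) The real part of a trace is at most the sum of the singular values, so
\[
\Tr(\mat M)\le\re\Tr(\bm\Lambda\bF)\le\Tr(\mat T)\le\Tr(\mat M).
\]
Thus $\mat T=\mat M$, that is, $\bF\bF^H=\bS$. Letting $\beta\to\infty$ along a convergent subsequence and using \eqref{eq:soft} gives the desired $\bF$.

Write $\bR'=\bW\bW^H$ with $\bW\in\C^{N\times K}$. Since $(\bH^H\bW)(\bH^H\bW)^H=\bF\bF^H$, polar decomposition gives a unitary $\mat O$ with $\bH^H\bW\mat O=\bF$. The beams $\bV=\bW\mat O$ have covariance $\bR'$. They leave each $r_k=S_{kk}$ unchanged and have desired powers $|F_{kk}|^2\ge p_k$, so they satisfy \eqref{eq:MS}.

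\emph{Lemma \ref{lem:rank}.} Write $\bR=\bW\bW^H$ with $\bW$ of full column rank $r$, and suppose $r^2>m^2+L$. The Hermitian $r\times r$ matrices $\bm\Delta$ form a real space of dimension $r^2$. The conditions
\[
\bH^H\bW\bm\Delta\bW^H\bH=\mat0,\qquad\Tr(\bQ_l\bW\bm\Delta\bW^H)=0,\quad l=1,\ldots,L,
\]
impose at most $m^2+L$ independent real equations, so they have a solution $\bm\Delta\ne\mat0$. Choose its sign so that $\Tr(\bW\bm\Delta\bW^H)\ge0$. Its largest eigenvalue $\lambda$ is then positive. Replacing $\bR$ by $\bW(\bI_r-\bm\Delta/\lambda)\bW^H\succeq\mat0$ lowers the rank, preserves the required quantities and does not increase the trace. Repeat until $r^2\le m^2+L$.

\section{Proof of Proposition \ref{prop:threshold}}\label{app:threshold}

If \eqref{eq:threshold} holds, Lemma \ref{lem:rank} reduces an optimal covariance to rank at most $K$. Lemma \ref{lem:gram} then gives a feasible point of \eqref{eq:P} with power at most $\Ps$.

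For the converse we use the following \emph{test system}, which also serves in the later lower bounds. Fix $N>K$ and $\nu>0$. Let $\bh_k=\bm\iota_{\min\{k,m\}}$, and let $n_k$ be the number of MSs whose channel equals $\bh_k$. Set
\[
\sigma_k^2=\delta_k^2=\frac\nu3,\qquad\zeta_k=1,\qquad e_k=\frac{1+\nu/3}{2},\qquad\gamma_k=\frac1{n_k(1+\nu)-1}.
\]
The SINR constraint becomes $n_k(1+\nu)p_k\ge r_k+\frac\nu3(1+1/\rho_k)$. The system has two properties.
\begin{itemize}
\item[(T1)] For every $\mat T\succeq\mat0$ of order $N-m$, the matrix $\diag(\bI_m,\mat T)$ is the covariance of a relaxed point satisfying \eqref{eq:MS}.
\item[(T2)] If $\bV$ satisfies \eqref{eq:MS} and $i\le m$, then row $i$ of $\bV$ has norm at least one. If the norm is one, this row is supported on the columns $k$ with $\bh_k=\bm\iota_i$.
\end{itemize}
For (T1), take $\rho_k=1/2$ and $\bX_k=\bh_k\bh_k^H/n_k$, and add $\diag(\mat0,\mat T)$ to $\bX_1$. For (T2), suppose the squared norm of the row is $r\le1$. Each MS with channel $\bm\iota_i$ has $r_k=r$, so its harvesting constraint forces $\rho_k\le1/2$. Summing the SINR constraints of these MSs gives $r\ge\sum p_k\ge(r+\nu)/(1+\nu)$. Hence $r=\sum p_k=1$, which proves (T2).

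Now take $N=K+1$ and $d=N-m$. Let $\ba_0,\ldots,\ba_{2m}$ be the vertices of a regular simplex centered at the origin of $\C^m=\R^{2m}$. They sum to zero and form a real tight frame. Since $|\ba^H\bz|^2=\langle\ba,\bz\rangle^2+\langle\ba,\jmath\bz\rangle^2$, we can scale them so that $\sum_i\ba_i\ba_i^H=\bI_m/(2d)$. For a basis $\ff_1,\ldots,\ff_d$ of $\C^d$, let the ER channels $\bg_l\in\C^m\times\C^d$ be
\[
(\ba_i,\ff_j)\quad(0\le i\le2m,\ 1\le j\le d),\qquad
(\bm0,\ff_j+\ff_{j'}),\ \ (\bm0,\ff_j+\jmath\ff_{j'})\quad(j<j').
\]
Their number is $(2m+1)d+d(d-1)=(K+1)^2-m^2$. The matrix $\sum_l\bg_l\bg_l^H$ is block diagonal, with a positive definite lower block. Applying the inverse square root of that block to the basis, we may assume that
\[
\sum_l\bg_l\bg_l^H=\diag(\tfrac12\bI_m,\bI_d).
\]
Set $b_l=\|\bg_l\|^2$. By (T1), the covariance $\bI_N$ is feasible for the SDR, so $\Ps\le N$.

Suppose that $\bV$ is feasible for \eqref{eq:P} with power at most $N$. Partition $\bE=\bV\bV^H-\bI_N$ into blocks of orders $m$ and $d$. Then $\Tr(\bE)\le0$, every $\bg_l^H\bE\bg_l$ is non-negative, and $\Tr(\bE_{11})\ge0$ by (T2). On the other hand,
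\[
\sum_l\bg_l^H\bE\bg_l=\Tr(\bE)-\tfrac12\Tr(\bE_{11})\le0 .
\]
Thus $\Tr(\bE_{11})=0$ and $\bg_l^H\bE\bg_l=0$ for all $l$. By (T2), the first $m$ rows of $\bV$ have unit norm and disjoint supports, so $\bE_{11}=\mat0$. The first family of ERs now gives
\[
2\langle\ba_i,\bE_{12}\ff_j\rangle+\ff_j^H\bE_{22}\ff_j=0,\qquad\forall i,j.
\]
Summing over $i$ yields $\ff_j^H\bE_{22}\ff_j=0$. The $\ba_i$ span $\R^{2m}$, so $\bE_{12}=\mat0$. The remaining ERs show that the real and imaginary parts of $\ff_j^H\bE_{22}\ff_{j'}$ vanish. Hence $\bV\bV^H=\bI_{K+1}$, which is impossible for a matrix with $K$ columns. Therefore $P^\star>N\ge\Ps$. Larger values of $L$ follow by repeating an ER.

\section{Proof of Corollary \ref{cor:network}}\label{app:network}

For part 1), take an optimal relaxed solution and fix a BS $i$. For its own MSs, the power received from other BSs enters \eqref{eq:MS} exactly as additional antenna noise. Apply Lemmas \ref{lem:rank} and \ref{lem:gram}, with one matrix $\bQ_l=\bg_l\bg_l^H$ for each of the $L_i$ other MSs that this BS reaches. We obtain $K_i$ beams that satisfy its own MSs, use no more power, and deliver exactly the same power as before to each other MS. Doing this for every BS in turn proves tightness. For three equally loaded cells, $L_i\le2K_i<(K_i+1)^2-m_i^2$.

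For part 2), start with the instance of Appendix \ref{app:threshold} with $K=m=1$, $N=2$ and $L=3$. Fix $P'$ with $\Ps<P'<P^\star$. Turn ER $l$ into an MS with both noise powers equal to $\nu/3$, unit efficiency, harvesting target $b_l+\nu/3$ and SINR target $\gamma'$. Give it its own BS, whose channel has squared norm $\eta$ to this MS and is zero to all others.

In any beamforming solution of total power at most $P'$, the first BS must satisfy its own MS and deliver at least $b_l-\eta P'$ to new MS $l$. By compactness and $P'<P^\star$, this is impossible for small $\eta>0$, whatever $\gamma'$ is. Fix such an $\eta$.

For the SDR, multiply the relaxed single-cell optimum by $1+\epsilon$, and let each new BS send power $\epsilon$ along its channel. The new harvesting constraints hold for sufficiently small PS ratios. The new SINR constraints then hold for sufficiently small $\gamma'>0$. The total power $(1+\epsilon)\Ps+3\epsilon$ is below $P'$ for small $\epsilon$, so the SDR is not tight. The same construction applied to a feasible point of \eqref{eq:P}, which exists by Lemma \ref{lem:gauss}, shows that the network problem is feasible for small $\gamma'$.

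Further antennas with zero channel coefficients change neither optimal value, and further isolated links add the same amount to both. Finally, the beamforming optimum is lower semicontinuous in the channels by compactness. The SDR value is upper semicontinuous, because scaling up a feasible point makes all MS constraints strict. The strict gap therefore persists on an open set.

\section{Proof of Lemma \ref{lem:orth}}\label{app:orth}

Let $\bu_j$ be the columns of $\bU$, and let $\bz_j^H$ be the rows of $\bG$. Define
\[
\ba_{lj}=\pm\,2\bW_0^H\bQ_l\bu_j/\Tr(\bQ_l\bR)\in\C^K,
\]
with the plus sign for $l=0$ and the minus sign otherwise. If the $\bz_j$ are orthonormal in $\C^K$, expanding $\bR(\bG)$ gives
\[
q_0=1+S_0,\qquad q_l=1-S_l\ \ (l\ge1),\qquad\text{where }S_l=\sum_{j=1}^t\langle\ba_{lj},\bz_j\rangle .
\]
Moreover,
\begin{equation}\label{eq:norm}
\sum_j\|\ba_{lj}\|^2\le\frac{4\|\bQ_l^{1/2}\bW_0\|_F^2\,\|\bQ_l^{1/2}\bU\|_F^2}{\big(\|\bQ_l^{1/2}\bW_0\|_F^2+\|\bQ_l^{1/2}\bU\|_F^2\big)^2}\le1 .
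\end{equation}
Let $M=L+1$. We must make all $M$ sums $S_l$ at most $C_1\sqrt x$.

\emph{Case 1: $2K<L<4K$.} Here $t=1$, and we use the following theorem.

\begin{fact}[Tikhomirov \cite{Tikh}]\label{fact:tikh}
Let a convex polytope in the unit ball of $\R^n$ have $M'$ vertices, $n+1\le M'\le2n$, and contain the origin in its interior. Then any ball centered at the origin and contained in the polytope has radius at most $C_3\sqrt{M'-n}/n$.
\end{fact}

Take $n=2K$, so that $n<M\le2n$, and consider the convex hull of the $\ba_{l1}$. If the origin is not interior to it, some unit vector $\bz_1$ has $S_l\le0$ for all $l$. Otherwise, by Fact \ref{fact:tikh}, the outer unit normal $\bz_1$ of the facet nearest the origin has $S_l\le C_3\sqrt{M-n}/n$ for all $l$. With $u=(L-2K)/(2K)\le1$, we have
\[
(M-n)/n\le2u\le4\ln(1+u)=4Kx .
\]
Hence $S_l\le C_3\sqrt{2x}$.

\emph{Case 2: $4K\le L\le K^2/2$.} Here $t\le K/4$. Let $\lambda=\sqrt{K\ln(\ee M/K)/8}$, choose an integer $T\ge64\lambda^2$, and put $\eta=T^{-1/2}$. We maintain weights $\omega_0,\ldots,\omega_L$, initially equal to one and never reset. The vectors $\bz_1,\ldots,\bz_t$ are built in this order, each from zero by $T$ steps $\bz_j\leftarrow\bz_j+\eta\by$.

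At each step, $\by\in\R^{2K}$ is a unit vector orthogonal to
\begin{itemize}
\item the current $\bz_j$, and both $\bz_i$ and $\jmath\bz_i$ for all $i<j$;
\item the vector $\sum_l\omega_l\ba_{lj}$;
\item the vectors $\ba_{lj}$ for $K$ indices $l$ of largest weight.
\end{itemize}
These are at most $2t+K\le3K/2$ conditions, so they leave a subspace of dimension at least $K/2$. By averaging over an orthonormal basis of this subspace, we can choose $\by$ so that also
\begin{equation}\label{eq:avg}
\sum_l\omega_l\langle\ba_{lj},\by\rangle^2\le\frac2K\sum_l\omega_l\|\ba_{lj}\|^2 .
\end{equation}
We then update
\[
\omega_l\leftarrow\omega_l\,\ee^{u_l-v_l},\qquad u_l=\lambda\eta\langle\ba_{lj},\by\rangle,\qquad v_l=8\lambda^2\eta^2\|\ba_{lj}\|^2/K .
\]
Each step increases $\|\bz_j\|^2$ by exactly $\eta^2$, so the final vectors are orthonormal in $\C^K$.

We have $|u_l|\le1/8$ and $0\le v_l\le1/8$. Since $\ee^s\le1+s+s^2$ for $|s|\le1$, it follows that
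\[
\ee^{u_l-v_l}\le1+u_l+2u_l^2-v_l/2 .
\]
Before the update, $\sum_l\omega_lu_l=0$, and \eqref{eq:avg} says that $\sum_l\omega_lu_l^2\le\frac14\sum_l\omega_lv_l$. The total weight therefore never exceeds $M$. The $K$ largest weights have $u_l=0$ and do not increase. Any other weight is at most $M/K$ before the step, and at most $\ee M/K$ after it. By induction, every weight stays at most $\ee M/K$.

The final weights are $\omega_l=\exp\big(\lambda S_l-\frac{8\lambda^2}{K}\sum_j\|\ba_{lj}\|^2\big)$. Using \eqref{eq:norm}, we obtain
\[
S_l\le\frac{\ln(\ee M/K)}\lambda+\frac{8\lambda}K=2\sqrt{\frac{8\ln(\ee M/K)}K}.
\]
As $Kx\ge\ln2$, we have $\ln(\ee M/K)\le Kx+2\le4Kx$, and so $S_l\le12\sqrt x$. The lemma holds with $C_1=\max\{12,\sqrt2\,C_3\}$.

\section{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}

Fix $l$. We can write $q_l=\|\mat A+\mat B\bG\|_F^2$ with $\|\mat A\|_F^2+\|\mat B\|_F^2=1$, so $\E q_l=1$. By a singular value decomposition of $\mat B$ and unitary invariance, $q_l$ has the law of
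\[
\sum_{i=1}^N\sum_{k=1}^K\big|A'_{ik}+\sqrt{\beta_i}\,g_{ik}\big|^2 ,
\]
where the $g_{ik}$ are independent $\mathcal{CN}(0,1/K)$ and $\beta_i\ge0$. With $\alpha_i=\sum_k|A'_{ik}|^2$, we have $\sum_i(\alpha_i+\beta_i)=1$. For $\theta>0$, Gaussian integration and the inequality $u\ge\ln(1+u)$ give
\[
-\frac1K\ln\E\,\ee^{-K\theta q_l}
=\sum_i\Big[\ln(1+\theta\beta_i)+\frac{\theta\alpha_i}{1+\theta\beta_i}\Big]
\ge\sum_i\ln\big(1+\theta(\alpha_i+\beta_i)\big)\ge\ln(1+\theta).
\]
Take $\tau=\tau(y)$ and $\theta=1/\tau-1$. By Markov's inequality,
\[
\Pr(q_l<\tau)\le(\tau\ee^{1-\tau})^K=\ee^{-Ky}=\frac1{2(K+1)L},\qquad
\Pr\Big(q_0>1+\frac1K\Big)\le\frac K{K+1}.
\]
A union bound gives the stated probability, and \eqref{eq:round} gives \eqref{eq:gauss}.

\section{Proof of Lemma \ref{lem:code}}\label{app:code}

Let $n=2K$. Call a finite subset of $\R^n$ \emph{$r$-good} if every $\bw$ with $\|\bw\|\le r$ is the mean of a distribution on that set whose coordinate variances are at most $2$. Halving an $r$-good set gives the property in the lemma with radius $r/2$. It thus suffices to find an $r$-good set of at most $L$ points, with $r^2$ at least an absolute constant times $\ln(L/n)$.

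\emph{Step 1: for $1\le s\le n$, there is a $\sqrt{s/(12n)}$-good set of at most $n+s$ points.} We use the familiar arrangement of simplices in orthogonal subspaces, rotated so that all coordinates are bounded.

The Hartley matrix of order $q$, with entries $\cos(2\pi ij/q-\pi/4)$ for $0\le i,j<q$, has orthogonal columns of squared norm $q/2$, and its first column is constant. Given positive integers $d$ and $s'$, let $\bm c_j\in\R^{s'}$ be the rows of this matrix for $q=s'$. Let $\bm b_i\in\R^d$ be its rows for $q=d+1$, with the first entry deleted. Then
\[
\sum_i\bm b_i=\bm0,\qquad\sum_i\bm b_i\bm b_i^T=\frac{d+1}2\bI_d,\qquad\sum_j\bm c_j\bm c_j^T=\frac{s'}2\bI_{s'} .
\]
The $ds'+s'$ points $\bm b_i\bm c_j^T\in\R^{d\times s'}$ have entries in $[-1,1]$.

Suppose that $\bm b_i^T\mat Z\bm c_j\le\mu$ for all $i,j$. For fixed $j$, these $d+1$ numbers sum to zero, so each of them lies in $[-d\mu,\mu]$. Summing $(\mu-u)(u+d\mu)\ge0$ over these numbers $u$ shows that their squares sum to at most $d(d+1)\mu^2$. Summing next over $j$ gives
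\[
\frac{(d+1)s'}4\|\mat Z\|_F^2\le s'd(d+1)\mu^2,\qquad\text{that is,}\qquad\|\mat Z\|_F^2\le4d\mu^2 .
\]

Now let $d=\lfloor n/s\rfloor$, and write $n=s_1d+s_2(d+1)$ with $s_1+s_2=s$ and $s_1,s_2\ge0$. Place the configurations with parameters $(d,s_1)$ and $(d+1,s_2)$ on disjoint sets of coordinates, omitting an empty one. This gives $n+s$ points of $[-1,1]^n$. If their inner products with $\bz$ are all at most $\mu$, then $\mu\ge0$ and
\[
\|\bz\|^2\le4(2d+1)\mu^2\le12(n/s)\mu^2 .
\]
Their convex hull therefore contains the centered ball of radius $\sqrt{s/(12n)}$. Any distribution on these points has coordinate variances at most one, which completes Step 1.

\emph{Step 2: for every $r>0$, there is an $r$-good set of at most $C_4n\ee^{2r^2}$ points.} We use the $\epsilon$-net theorem for half-spaces, which was applied to polytope approximation in \cite{Nas}.

\begin{fact}[\cite{HW,BEHW}]\label{fact:net}
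For any probability measure on $\R^d$ and any $0<p\le1/2$, with positive probability a sample of $\lceil C_5(d/p)\ln(1/p)\rceil$ independent points meets every closed half-space of measure at least $p$.
\end{fact}

For $\|\bw\|\le r$, $\bm\theta\in\R^n$ and $\Delta_1,\ldots,\Delta_n\ge0$, define
\begin{equation}\label{eq:B}
B=\Big\{\ba\in\R^n:\ \langle\bm\theta,\ba-\bw\rangle+\sum_i\Delta_i\big((a_i-w_i)^2-2\big)\le0\Big\}.
\end{equation}
Under $\mathcal N(\bw,\bI_n)$, the sum over $i$ is non-positive with probability at least $1/2$, by Markov's inequality. Reflection about $\bw$ preserves this sum and changes the sign of the linear term. Hence $B$ has probability at least $1/4$.

The density of $\mathcal N(\bw,\bI_n)$ relative to $\mathcal N(\bm0,\bI_n)$ has second moment $\ee^{\|\bw\|^2}$. By the Cauchy--Schwarz inequality, $B$ has probability at least $p=\ee^{-r^2}/16$ under $\mathcal N(\bm0,\bI_n)$. Each $B$ is either all of $\R^n$ or the preimage of a closed half-space under $\ba\mapsto(a_1,\ldots,a_n,a_1^2,\ldots,a_n^2)$. By Fact \ref{fact:net}, some set $\mathcal A$ of at most $C_4n\ee^{2r^2}$ points meets all the sets \eqref{eq:B}. We may assume $C_4\ge2$.

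Suppose that $\mathcal A$ fails to be $r$-good at some $\bw$. Then the convex hull of the points
\[
\Big(\ba-\bw,\ \big((a_i-w_i)^2-2\big)_{i\le n}\Big),\qquad\ba\in\mathcal A,
\]
misses the closed cone $\{\bm0\}\times(-\infty,0]^n$. Strict separation gives $\bm\theta$ and $\Delta_i\ge0$ for which the set \eqref{eq:B} misses $\mathcal A$. This contradiction completes Step 2.

\emph{Step 3: choice of parameters.} If $L\ge C_4^2n$, use Step 2 with $r^2=\frac14\ln(L/n)$. The set has at most $C_4\sqrt{nL}\le L$ points. If $n<L<C_4^2n$, use Step 1 with $s=\min\{L-n,n\}$. Then
\[
r^2=\frac1{12}\min\Big\{\frac Ln-1,\,1\Big\}\ge\frac{\ln(L/n)}{24\ln C_4},
\]
as required.

\section{Proof of Lemma \ref{lem:lower}}\label{app:lower}

We use the test system of Appendix \ref{app:threshold} with $m=K$ and $N=K+1$, so that $\gamma_k=1/\nu$. In this appendix $\Gamma$ denotes the restricted supremum in the lemma. It is finite by \eqref{eq:gauss}.

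\emph{First bound.} For each $\ba$ in the set $\mathcal A$ of Lemma \ref{lem:code}, introduce an ER with channel $(\ba,2)$ and target $\|\ba\|^2+4K$. By (T1), the covariance $\diag(\bI_K,K)$ is feasible for the SDR. Thus $\Ps\le2K$, and for every $\nu$ the optimal beams have power at most $2K\Gamma$.

The SINR constraints give $\sum_{j\ne k}|V_{kj}|^2\le\nu|V_{kk}|^2$ for $k\le K$. Let $\nu\to0$ along a subsequence on which the optimal beams converge. The first $K$ rows of the limit form a diagonal matrix $\mat D$, and $|D_{kk}|\ge1$ by (T2). Denote the last row by $\by^H$, and put $\Delta=\sum_k(|D_{kk}|^2-1)\ge0$. Then
\begin{equation}\label{eq:limitV}
K+\Delta+\|\by\|^2\le2K\Gamma,\qquad\|\mat D^H\ba+2\by\|^2\ge\|\ba\|^2+4K\quad\forall\ba\in\mathcal A .
\end{equation}

Choose $\bw=-\min\{2,\kappa/\|\by\|\}(\mat D^H)^{-1}\by$, with $\bw=\bm0$ if $\by=\bm0$. Then $\|\bw\|\le\kappa$ and
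\[
\|\mat D^H\bw+2\by\|=2u,\qquad\text{where }u=(\|\by\|-\kappa/2)_+ .
\]
Lemma \ref{lem:code} gives a distribution on $\mathcal A$ with mean $\bw$ and coordinate variances $\vartheta_k\le1$. Averaging the second inequality in \eqref{eq:limitV} over it yields
\[
4u^2+\sum_k|D_{kk}|^2\vartheta_k\ge\sum_k\vartheta_k+4K .
\]
Hence $\Delta\ge4(K-u^2)_+$. Since also $\|\by\|^2\ge u^2+\kappa u$, we have
\[
\Delta+\|\by\|^2\ge u^2+\kappa u+4(K-u^2)_+\ge\min\{4K,\ K+\kappa\sqrt K\}.
\]
The last step holds because the middle expression is concave on $[0,\sqrt K]$ and increasing afterwards. Substituting into \eqref{eq:limitV}, with $\kappa=c_1\sqrt{Kx}$, gives the first bound.

\emph{Second bound.} As $\Gamma\ge1$, we may assume $L^{1/K}\ge840$. Define $s\ge1$ by $840s^2=L^{1/K}$. The ER channels are all $\bg\in\C^N$ in which one coordinate belongs to $\{s,2s,\ldots,Ns\}$ and the other $K$ coordinates form a Gaussian integer vector of norm at most $3s\sqrt{2K}$. The target of such an ER is $\|\bg\|^2$, so $\Ps\le N$ by (T1).

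Unit cubes centered at these integer vectors have disjoint interiors and lie in a ball of radius $3.5s\sqrt{2K}$ in $\R^{2K}$. The volume of this ball is $(24.5\pi s^2K)^K/K!\le(210s^2)^K$. Since $N^2\le4^K$, the number of ERs is at most $(840s^2)^K=L$.

Let $\bV$ be feasible. As $N>K$, there is a $\bu\ne\bm0$ with $\bV^H\bu=\bm0$. Scale it so that a coordinate $u_j$ of largest modulus equals one, which gives $1\le\|\bu\|\le\sqrt N$. Put $\bw=s\lceil\sqrt N/\|\bu\|\rceil\bu$. Then
\[
w_j\in\{s,\ldots,Ns\},\qquad s\sqrt N\le\|\bw\|\le2s\sqrt N .
\]
Round the real and imaginary parts of the other $K$ coordinates to adjacent integers, independently and without bias. The rounded part has norm at most $2s\sqrt N+\sqrt{2K}\le3s\sqrt{2K}$, so the resulting random vector $\bg$ is always an ER channel. Its coordinates are independent, with variances at most $1/2$. Therefore
\[
s^2N\le\E\|\bg\|^2\le\E\|\bV^H\bg\|^2=\E\|\bV^H(\bg-\bw)\|^2\le\tfrac12\|\bV\|_F^2 .
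\]
It follows that $\Gamma\ge2s^2\ge L^{1/K}/840$.

\section{Proof of Proposition \ref{prop:main}}\label{app:main}

Write $\phi(x)=\ee^x\min\{1,\sqrt x\}$ and $\Gamma=\Gamma(K,L)$.

We first prove the lower bound. If $\ee^x\ge1680$, the second bound of Lemma \ref{lem:lower} gives $\Gamma-1\ge\ee^x/840-1\ge\phi(x)/1680$. Otherwise $\phi(x)\le1680\min\{1,\sqrt x\}$, and the first bound of that lemma applies.

For the upper bound, choose an absolute constant $K_0\ge16$ such that $C_1\sqrt{\ln K/K}\le1/2$ for all $K\ge K_0$. If $K\ge K_0$ and $L\le K^2/2$, then $C_1\sqrt x\le1/2$. Lemma \ref{lem:orth} and \eqref{eq:round} give
\[
\Gamma-1\le\frac{2C_1\sqrt x}{1-C_1\sqrt x}\le4C_1\sqrt x\le4C_1\phi(x).
\]

In the remaining cases we use \eqref{eq:gauss}. For $\tau=\tau(y)$, the defining equation gives $1/\tau\le\ee^{1+y}$ and $y\ge(1-\tau)^2/2$. Also $y\ge1/K$, so $1/K\le\min\{1,\sqrt y\}$. Hence
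\[
\Gamma-1\le\frac{1/K+1-\tau}\tau\le(1+\sqrt2)\,\ee\,\phi(y).
\]
Now $y-x=\frac1K\ln(4K(K+1))\le\ln8$, so $\phi(y)\le8\sqrt{y/x}\,\phi(x)$. It remains to bound $y/x$. If $K<K_0$, then $x\ge K_0^{-1}\ln(1+1/(2K_0))$, and $y/x$ is at most an absolute constant. If $K\ge K_0$ and $L>K^2/2$, then
\[
Kx\ge\ln(K/4)\ge\tfrac12\ln K,\qquad K(y-x)\le3\ln K,
\]
so $y/x\le7$. This proves \eqref{eq:main}.

\section{Proof of Proposition \ref{prop:limit}}\label{app:limit}

In \eqref{eq:gauss} we have $y\to x_0$, so $\limsup\Gamma(K,L)\le1/\tau(x_0)$.

For the converse, fix $\tau\in(\tau(x_0),1)$. For all sufficiently small $\epsilon\in(0,1)$, the number
\[
\theta=-\ln\tau-(1-\tau)(1-\epsilon)
\]
lies in $(0,x_0)$. Use the test system with $m=K$, $N=K^2$ and $\nu=1$. For each non-zero $\bV\in\C^{N\times K}$, let
\[
B_{\bV}=\big\{\bg\in\C^N:\ \|\bV^H\bg\|^2\le\tau(1+\epsilon)^2\|\bV\|_F^2\,\|\bg\|^2/N\big\}.
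\]

Let $\bg\sim\mathcal{CN}(\bm0,\bI_N)$. Diagonalizing $\bV\bV^H$ gives
\[
\|\bg\|^2=\sum_{i\le N}Z_i,\qquad\|\bV^H\bg\|^2=\|\bV\|_F^2\sum_{i\le K}\lambda_iZ_i,
\]
where the $Z_i$ are independent exponential variables of mean one, $\lambda_i\ge0$ and $\sum_i\lambda_i=1$. Thus $\bg\in B_{\bV}$ on the event
\[
\sum_{i\le K}\lambda_iZ_i\le(1+\epsilon)\tau,\qquad\sum_{i\le K}Z_i\ge(1-\epsilon)\tau K,\qquad\sum_{i>K}Z_i\ge\frac N{1+\epsilon}.
\]
Consider the modified law in which $Z_1,\ldots,Z_K$ are exponential with mean $\tau$. Under this law, the first inequality has probability at least $\epsilon/(1+\epsilon)$, by Markov's inequality. The other two have probabilities that do not depend on $\bV$ and tend to one. For large $K$, the event therefore has modified probability at least $\epsilon/3$. On the event, the density of the original law relative to the modified one is
\[
\tau^K\exp\Big((1/\tau-1)\sum_{i\le K}Z_i\Big)\ge\ee^{-\theta K}.
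\]
Hence $\Pr(\bg\in B_{\bV})\ge(\epsilon/3)\ee^{-\theta K}$ for every $\bV\ne\mat0$.

Membership in $B_{\bV}$ is a linear inequality in the Hermitian matrix $\bg\bg^H$, which has $N^2=K^4$ real coordinates. By Fact \ref{fact:net}, some set of $O(K^5\ee^{\theta K})$ non-zero vectors meets every $B_{\bV}$. Here the implied constant depends only on $\tau$ and $\epsilon$. Since $\theta<x_0$, this set has at most $L$ elements for large $K$.

Take these vectors as ER channels, with targets $\|\bg\|^2$. Then $\Ps\le N$ by (T1). Any feasible $\bV$ satisfies $\|\bV^H\bg\|^2\ge\|\bg\|^2$ for some non-zero $\bg\in B_{\bV}$, which forces $\|\bV\|_F^2\ge N/(\tau(1+\epsilon)^2)$. Therefore $\liminf\Gamma(K,L)\ge1/(\tau(1+\epsilon)^2)$. Letting $\epsilon\downarrow0$ and then $\tau\downarrow\tau(x_0)$ finishes the proof.

\end{document}
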